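\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\IP}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}

\title{Tight Bounds for Aligning Distributions and Shapes\\ under Rigid Motions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two shapes are usually compared only after one has been moved onto the other. For the Gaussian kernel distance between weighted sets of $n$ and $m$ points in $\R^d$, Joshi, Kommaraju, Phillips and Venkatasubramanian showed how to find the best rigid motion, up to additive error $\eps$, in time roughly $n+m+(1/\eps)^{\Theta(d^2)}$.

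We determine the complexity of this problem in every fixed dimension, assuming the Strong Exponential Time Hypothesis (SETH).
(i) We give algorithms with running time $\Ot(n+m+\min\{nm,1/\eps\}^d)$ for rigid motions and $\Ot(n+m+\min\{nm,1/\eps\})$ for translations.
(ii) Under SETH both exponents are optimal, for every polynomial relation between $n$, $m$ and $1/\eps$.
(iii) The same construction settles classical problems of approximate point pattern matching under rigid motions. Under SETH, approximating the directed Hausdorff distance, the ICP objective or the partial earthmover distance within any polynomial factor takes time $n^{d-o(1)}$. Finding a largest common point set takes time $(nm)^{d-o(1)}$, even if the tolerance may be exceeded by a polynomial factor. For the Hausdorff distance and for common point sets, this matches algorithms known for two decades or more.
\end{abstract}

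\section{Introduction}

Let $\cP,\cQ\subset\R^d$ be sets of $n$ and $m$ points. They carry nonnegative weights $\mu$ and $\nu$, each of total at most $W$. With the Gaussian kernel $K(p,q)=e^{-\|p-q\|^2}$, put $\kappa(\cP,\cQ)=\sum_{p\in\cP}\sum_{q\in\cQ}\mu(p)\nu(q)K(p,q)$. The \emph{kernel distance} $D_K$ is given by
\[
D_K^2(\cP,\cQ)=\kappa(\cP,\cP)+\kappa(\cQ,\cQ)-2\kappa(\cP,\cQ).
\]
In the \emph{alignment problem} we are given $\eps\in(0,1/2]$ and must find a motion $\hat g$ with
\begin{equation}\label{eq:problem}
D_K^2(\cP,\hat g\cQ)\le\min_g D_K^2(\cP,g\cQ)+\eps W^2 .
\end{equation}
The motions are either all translations, or all \emph{rigid motions} $x\mapsto Rx+t$ with $R\in\mathsf{SO}(d)$.

\paragraph{Motivation.}
Scans of the same object arrive in unrelated coordinate frames, so a distance between shapes is useful only if it can be minimized over motions. Minimizing $D_K$ is known in computer vision as registration by kernel correlation or by Gaussian mixtures~\cite{TK04,JV11}. It is solved there by local search or by branch and bound~\cite{CP16}.

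Joshi, Kommaraju, Phillips and Venkatasubramanian~\cite{JKPV11} gave the first worst-case guarantees. Their running times are near-linear in the input plus about $(1/\eps)^{d+8}$ for translations, or $(1/\eps)^{(d^2+7d+6)/2}$ for rigid motions. The coresets on which they rely have since been reduced to nearly optimal size~\cite{PT20}. Even so, the exponent for rigid motions drops only to $(d^2+3d+6)/2$, which is $12$ in three dimensions. The reason is that the method searches a grid in a group of dimension $\Theta(d^2)$.

The cost of rotations is an older question for other distances. Goodrich, Mitchell and Orletsky~\cite{GMO99} approximate the directed Hausdorff distance under rigid motions within a constant factor in time $\Ot(n^dm)$. The method of Cardoze and Schulman~\cite{CS98}, derandomized by Fischer~\cite{Fis24}, achieves any fixed factor above $1$ in time $\Ot(n^d)$. For the largest common point set in $\R^3$ with relaxed tolerance, Choi and Goyal~\cite{CG06} need time $\Ot(n^3m^3)$. On the negative side, Cabello, Giannopoulos and Knauer~\cite{CGK08} conditionally exclude time $mn^{o(d)}$, but this says nothing about any particular dimension. Fine-grained lower bounds have been developed for the Hausdorff distance under translations~\cite{BN21,Cha23,ABGK26}. To our knowledge, none of the above algorithms for rigid motions was known to be optimal.

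\paragraph{Our work.}
We show that the exponent governing all these problems is exactly $d$.
\begin{enumerate}
\item[(i)] We solve the alignment problem in time $\Ot(n+m+\min\{nm,1/\eps\})$ for translations (Theorem~\ref{thm:trans}) and $\Ot(n+m+\min\{nm,1/\eps\}^d)$ for rigid motions (Theorem~\ref{thm:rigid}). In particular, the optimum can be computed to exponentially small error in polynomial time.
\item[(ii)] Under SETH, neither exponent can be lowered in any polynomial range of the parameters (Theorem~\ref{thm:lower}). If the error is measured relative to the kernel norms of the shapes, the optimal dependence on the input size is $n^d$ (Corollary~\ref{cor:norm} and Theorem~\ref{thm:norm}). The lower bounds hold for all the usual radial kernels.
\item[(iii)] Under SETH, the exponents of $n$ in~\cite{GMO99,CS98,Fis24} and of $nm$ in~\cite{CG06} are optimal, even for polynomial approximation factors (Theorem~\ref{thm:pattern}).
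\end{enumerate}
The lower bounds are conditional, and their instances have diameter polynomial in the number of points. The algorithms are unconditional, but their logarithmic factors have exponents that grow with $d$.

Two ideas drive these results. For the algorithm, $d-1$ well-chosen pairs of points and one angle fix a motion up to a few bandwidths on all the points that matter. The remaining $\Theta(d^2)$ parameters then enter through a polynomial of logarithmic degree, and can be optimized without a grid. For the lower bound, a very small rotation of a very wide and flat shape acts almost exactly as a shear. This gives $d$ independent integer variables, and columns of points can test congruences on linear forms in them.

\section{Preliminaries}

\paragraph{Definitions.}
The dimension $d$ is fixed, and constants may depend on it. Inputs are rational numbers of at most $b$ bits, and we count bit operations on a RAM. The notation $\Ot$ hides factors polynomial in $b$ and $\log(nm/\eps)$. Randomized algorithms succeed with probability at least $2/3$. A motion may be output with algebraic entries, which can be approximated to any number of bits in polynomial time.

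\paragraph{Gaussian properties.}
Put $r=\lceil\sqrt{\ln(1/\eps)}\rceil$. A motion $g$ \emph{matches} the pair $(p,q)$ if $\|p-gq\|\le r$. An unmatched pair has $K(p,gq)\le\eps$. At shorter range we replace the kernel by a polynomial.

\begin{lemma}[Local polynomial]\label{lem:poly}
There is a polynomial $\psi$ of degree $O(\log(1/\eps))$, with rational coefficients of $\Ot(1)$ bits, such that $|\psi(\|x\|^2)-e^{-\|x\|^2}|\le\eps$ whenever $\|x\|\le2^{d+2}r$.
\end{lemma}
\begin{proof}
For $y\ge0$, the first $j$ terms of the Taylor series of $e^{-y}$ have error at most $y^j/j!\le(ey/j)^j$. Take $j$ to be a large constant times $r^2$.
\end{proof}

\paragraph{Two known tools.}
The first is real algebraic geometry in a fixed number of variables.

\begin{fact}[\cite{BPR06}]\label{fact:alg}
Let a set be defined by a first-order formula over the reals with $O(1)$ variables and $O(1)$ rational polynomials. In time polynomial in the degrees and coefficient lengths, one can decide whether the set is empty, and if not, compute an algebraic point in it. In particular, one can maximize a polynomial over a compact set defined in this way.
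\end{fact}

The second is a sampling bound that improves when all the means are small.

\begin{fact}[\cite{LLS01}]\label{fact:sample}
Let $\mathcal F$ be a class of $[0,1]$-valued functions whose subgraphs have constant VC-dimension, and let $\alpha,\eta\in(0,1/2]$. Draw $O(\alpha^{-2}\eta^{-1}\log(1/\eta))$ independent samples from any distribution. With probability at least $0.99$, for every function in $\mathcal F$, the mean $x$ and the sample mean $\hat x$ satisfy $|x-\hat x|\le\alpha(x+\hat x+\eta)$.
\end{fact}

\subsection{Problem Transformations}

Let $W_\cP,W_\cQ>0$ be the total weights, and rescale $\mu$ and $\nu$ to probability measures. Define
\[
F(g)=\sum_{p\in\cP}\sum_{q\in\cQ}\mu(p)\nu(q)K(p,gq),\qquad F^*=\max_gF(g).
\]
As observed in~\cite{JKPV11}, only the cross term of the distance depends on the motion: $D_K^2(\cP,g\cQ)$ is a constant minus $2W_\cP W_\cQ F(g)$. After scaling $\eps$ by a constant, it therefore suffices to find $\hat g$ with $F(\hat g)\ge F^*-O(\eps)$. We may assume
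\begin{equation}\label{eq:large}
F^*\ge(d+4)\eps,
\end{equation}
since otherwise any output will do. We may also assume that all coordinates and weights have a common denominator of $\Ot(1)$ bits. Indeed, $K$ is bounded and Lipschitz, so such a rounding changes every $F(g)$ by at most $\eps$.

\section{Minimizing the Kernel Distance I: Translations}\label{sec:trans}

For translations, $F$ is a kernel density estimate on the $nm$ differences $p-q$. Like Lee et al.~\cite{LLMPT21}, we find its maximum through local polynomials. To avoid listing the differences, we combine hashing and convolution~\cite{CS98} with the count-min rule~\cite{CM05}.

\paragraph{Decomposition.}
Write $p=\lfloor p\rfloor+\{p\}$ with $\lfloor p\rfloor\in\Z^d$ and $\{p\}\in[0,1)^d$. For $z\in\Z^d$, let $\omega_z$ be the weight of the pairs with $\lfloor p\rfloor-\lfloor q\rfloor=z$, and let
\[
\Phi_z(u)=\sum_{\lfloor p\rfloor-\lfloor q\rfloor=z}\mu(p)\nu(q)\,\psi\bigl(\|\{p\}-\{q\}-u\|^2\bigr).
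\]
For a lattice cube $C=z_0+[0,1]^d$, put $Z(C)=\{z\in\Z^d:\|z-z_0\|_\infty\le r+2\}$. Let $t\in C$. Pairs belonging to $z\notin Z(C)$ are not matched by $t$. Lemma~\ref{lem:poly} applies to all other pairs, because $\sqrt d\,(r+4)\le2^{d+2}r$. Hence
\begin{equation}\label{eq:cube}
\Bigl|F(t)-\sum_{z\in Z(C)}\Phi_z(t-z)\Bigr|\le\eps\qquad(t\in C).
\end{equation}

\paragraph{Algorithm.}
A pair $(p,q)$ \emph{suggests} the $O(r^d)$ cubes that meet the ball of radius $r$ around $p-q$. If $nm\le1/\eps$, take the suggestions of all pairs. Otherwise take those of $\lceil5/\eps\rceil$ pairs drawn from $\mu\times\nu$. On each suggested cube, maximize the polynomial in~\eqref{eq:cube} by Fact~\ref{fact:alg}. Return the best maximizer, comparing values to accuracy $\eps$.

\begin{theorem}\label{thm:trans}
For fixed $d$, the alignment problem for translations can be solved in randomized time $\Ot(n+m+\min\{nm,1/\eps\})$.
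\end{theorem}
\begin{proof}
By~\eqref{eq:large}, the pairs matched by an optimal translation $t^*$ have weight at least $\eps$. Each of them suggests a cube containing $t^*$, so such a cube is examined with probability at least $0.99$. If $nm\le1/\eps$, we compute the $\Phi_z$ directly and are done. Otherwise we must approximate $\Phi_z$ for $z$ in a set $Z$ of size $\Ot(1/\eps)$.

The lattice points in $Z$, and those with $\omega_z>0$, have $\Ot(1)$ bits. Reading coordinates as digits in a large base gives a linear map $\iota:\Z^d\to\Z$ that is injective on these points and has values of $\Ot(1)$ bits. Choose a random prime $\lambda\in[U,2U]$ and put $z$ in bucket $\iota(z)\bmod\lambda$. For each bucket, form the sums of its $\omega_z$ and of its $\Phi_z$. For bucket $i$, every coefficient of these sums is a linear combination of $\Ot(1)$ moments
\[
\sum_{\iota(\lfloor p\rfloor)-\iota(\lfloor q\rfloor)\equiv i}\mu(p)\{p\}^{\alpha}\cdot\nu(q)\{q\}^{\beta},
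\]
where $\alpha,\beta$ are multi-indices. As a function of $i$, each moment is a cyclic convolution. The fast Fourier transform therefore computes all buckets in time $\Ot(n+m+U)$.

Two of our lattice points collide with probability $\Ot(1/U)$. So for a suitable $U=\Ot(1/\eps)$, Markov's inequality shows that the weight of the bucket of $z$ exceeds $\omega_z$ by at most $\eps/(2r+5)^d$ with probability at least $1/2$. Repeat with $O(\log|Z|)$ primes, and replace each $\Phi_z$ by the polynomial of its lightest bucket. With probability $0.99$ the bound on the excess then holds for all $z\in Z$. For $\|u\|_\infty\le r+3$, each extra pair contributes at most twice its weight in absolute value. Thus~\eqref{eq:cube} holds with $3\eps$ in place of $\eps$, which suffices.
\end{proof}

\section{Minimizing the Kernel Distance II: Rigid Motions}\label{sec:rigid}

Now let $d\ge2$. We use three ideas from point pattern matching: anchors chosen as farthest points~\cite{GMO99}, a sweep over the last angle~\cite{CG06}, and random correspondences~\cite{FB81}. By themselves they distort distances by a constant factor, which would ruin the value of a Gaussian. We remove this loss by carrying a polynomial through the sweep.

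\subsection{Anchors}

Let $q_0,\dots,q_{d-2}$ be points, called \emph{anchors}. Put $E_0=\{q_0\}$. For $1\le j\le d-2$, let $\delta_j=\dist(q_j,E_{j-1})$, and let $E_j$ be the $j$-dimensional flat containing $E_{j-1}$ and $q_j$. If $\delta_j=0$, we obtain $E_j$ by adding the first coordinate direction not parallel to $E_{j-1}$. Define
\[
B=\{x\in\R^d:\dist(x,E_{j-1})\le\delta_j\text{ for }1\le j\le d-2\},
\]
so that $B=\R^2$ when $d=2$. The anchors are \emph{admissible} if they all lie in $B$. The rigid motions that fix $E_{d-2}$ pointwise form a circle $\cR$. Put $\rho=2^dr$.

\begin{lemma}[Anchors leave one angle]\label{lem:anchor}
Suppose the anchors are admissible, and a rigid motion $f$ moves each of them by at most $2r$. Then some $R\in\cR$ satisfies $\|fx-Rx\|\le\rho$ for all $x\in B$.
\end{lemma}
\begin{proof}
Place the origin at $q_0$ and write $fx=T_0x+t$. Then $\|t\|\le2r$, and $T_0$ moves each anchor by at most $4r$. We construct rotations $T_1,\dots,T_{d-2}$ such that $T_j$ fixes $E_j$ pointwise and moves each anchor by at most $2^{j+2}r$.

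Given $T_{j-1}$, let $e\in E_j$ be a unit vector orthogonal to $E_{j-1}$ with $q_j\in E_{j-1}+\delta_je$. The vector $T_{j-1}e$ is also orthogonal to $E_{j-1}$. Let $S$ rotate a plane orthogonal to $E_{j-1}$ so as to take $T_{j-1}e$ to $e$. Then $\|S-I\|=\|T_{j-1}e-e\|$, and $T_j=ST_{j-1}$ fixes $E_j$ pointwise. For $x\in B$ we have $\dist(T_{j-1}x,E_{j-1})\le\delta_j$, so
\[
\|T_jx-T_{j-1}x\|\le\delta_j\|T_{j-1}e-e\|=\|T_{j-1}q_j-q_j\|\le2^{j+1}r .
\]
This applies to the anchors, which completes the induction. Take $R=T_{d-2}$. On $B$ it differs from $f$ by at most $2r+\sum_{j=1}^{d-2}2^{j+1}r\le\rho$.
\end{proof}

\subsection{Sweeping the Last Angle}

Let $\Lambda$ be a list of $s$ pairs $(p,q)$, with weights $\omega(p,q)\ge0$ that sum to $1$ and have a common denominator of $\Ot(1)$ bits. Put $F_\Lambda(g)=\sum_{\Lambda}\omega(p,q)K(p,gq)$. Fix $d-1$ \emph{anchor pairs} $(p_j,q_j)$ from $\Lambda$, and define $B$ and $\cR$ from the points $q_j$.

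\paragraph{Algorithm.}
By Fact~\ref{fact:alg}, find a rigid motion $g_0$ that matches all anchor pairs. If there is none, return the identity. Call a pair of $\Lambda$ \emph{active} at $R\in\cR$ if
\[
q\in B\quad\text{and}\quad\|p-g_0Rq\|\le r+\rho .
\]
In terms of the angle $\theta$ of $R$, the squared distance has the form $c-c'\cos(\theta-\theta_0)$. So each pair is active on a closed arc, which may be empty, a point or the whole circle. The endpoints of the arcs and the identity cut $\cR$ into $O(s)$ cells, each a point or an open arc. For a cell $C$ with closure $\overline C$, define
\begin{align*}
\Phi_C(g)&=\sum_{(p,q)\text{ active on }C}\omega(p,q)\,\psi(\|p-gq\|^2),\\
\mathcal N_C&=\{\text{rigid motions }g:\ \exists R\in\overline C\ \ \forall x\in B\ \ \|gx-g_0Rx\|\le\rho\}.
\end{align*}
For every cell, maximize $\Phi_C$ over the compact set $\mathcal N_C$. Return the best maximizer $\hat g$, comparing values to accuracy $\eps$.

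\begin{lemma}[Sweep]\label{lem:sweep}
The sweep takes time $\Ot(s)$. Suppose the anchors are admissible and a rigid motion $g$ matches all anchor pairs. Let $\omega_{\rm out}$ be the weight of the pairs that are matched by $g$ and have $q\notin B$. Then $F_\Lambda(\hat g)\ge F_\Lambda(g)-\omega_{\rm out}-4\eps$.
\end{lemma}
\begin{proof}
The motion $g_0$ and the endpoints are algebraic, of constant degree and $\Ot(1)$ bits. We can thus sort the endpoints in time $\Ot(s)$. We store $\Phi_C$ as an expanded polynomial in the $d^2+d$ entries of $g$. It has $\Ot(1)$ rational coefficients of $\Ot(1)$ bits each. As we go around the circle, each pair is added or removed $O(1)$ times. Each $\mathcal N_C$ is defined by $O(1)$ polynomials in $O(1)$ variables, so each maximization takes time $\Ot(1)$ by Fact~\ref{fact:alg}.

A pair that is active on $C$ is active on $\overline C$. It therefore has $\|p-g'q\|\le r+2\rho\le2^{d+2}r$ for every $g'\in\mathcal N_C$. By Lemma~\ref{lem:poly},
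\begin{equation}\label{eq:active}
\Bigl|\Phi_C(g')-\sum_{(p,q)\text{ active on }C}\omega(p,q)K(p,g'q)\Bigr|\le\eps\qquad(g'\in\mathcal N_C).
\end{equation}
The other terms of $F_\Lambda$ are nonnegative, so $F_\Lambda\ge\Phi_C-\eps$ on $\mathcal N_C$ for every cell.

The motion $g_0^{-1}g$ moves each anchor by at most $2r$. Let $R$ be given by Lemma~\ref{lem:anchor}, and let $C$ be its cell. Then $g\in\mathcal N_C$, and every pair that is matched by $g$ and has $q\in B$ is active on $C$. Unmatched pairs contribute at most $\eps$ to $F_\Lambda(g)$. So~\eqref{eq:active} gives $\Phi_C(g)\ge F_\Lambda(g)-\omega_{\rm out}-2\eps$. We lose a further $\eps$ in comparing cells, and $\eps$ in passing from the polynomial of $\hat g$ back to $F_\Lambda$.
\end{proof}

\subsection{Choosing the Anchors}

For high accuracy we try all anchors. For moderate accuracy we sample both the list and the anchors. When $F^*$ is small, a first anchor is harder to find, but a shorter list suffices. These two effects cancel.

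\begin{theorem}\label{thm:rigid}
For fixed $d\ge2$, the alignment problem for rigid motions can be solved in deterministic time $\Ot((nm)^d)$, and in randomized time $\Ot(n+m+\eps^{-d})$.
\end{theorem}
\begin{proof}
Let $g^*$ maximize $F$.

\textbf{All pairs.} Let $\Lambda$ consist of all $nm$ pairs, so that $F_\Lambda=F$. Run the sweep for all $(nm)^{d-1}$ choices of anchor pairs. Evaluate $F$ to accuracy $\eps$ at each output, and keep the best. This takes time $\Ot((nm)^d)$.

By~\eqref{eq:large}, $g^*$ matches some pair $(p_0,q_0)$. For $j\ge1$, let $(p_j,q_j)$ be a pair matched by $g^*$ with $q_j$ as far as possible from $E_{j-1}$. For these anchors every matched pair has $q\in B$. So they are admissible, and Lemma~\ref{lem:sweep} applies with $\omega_{\rm out}=0$.

\textbf{Sampled pairs.} For each power of two $u\in[\eps,1]$, do the following. Draw a list $\Lambda$ of $s=\Theta(u\eps^{-2}\log(1/\eps))$ independent pairs from $\mu\times\nu$, each of weight $1/s$. Run the sweep $\lceil20/(u\eps^{d-2})\rceil$ times, with anchor pairs drawn independently and uniformly from $\Lambda$. Evaluate $F_\Lambda$ to accuracy $\eps$ at each output, and call the best one $g_u$. After $\Ot(n+m)$ preprocessing for sampling, each $u$ costs
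\[
\Ot\Bigl(\frac1{u\eps^{d-2}}\cdot\frac u{\eps^2}\Bigr)=\Ot(\eps^{-d}).
\]
Finally, estimate all the $F(g_u)$ from $\Ot(\eps^{-2})$ fresh pairs, and return the best $g_u$. By Hoeffding's inequality, these estimates are all within $\eps$ with probability $0.99$. It remains to show that $F(g_u)\ge F^*-O(\eps)$ for the $u$ with $F^*\le u<2F^*$.

The subgraph of $(p,q)\mapsto K(p,gq)$ is given by $\|p-gq\|^2\le y$, after a monotone change of the last coordinate. This is a halfspace in the monomials of degree at most two in $(p,q,y)$, so Fact~\ref{fact:sample} applies. Take $\eta=u/2$ and $\alpha=\eps/(5u)$. With probability $0.99$, every $g$ satisfies
\begin{equation}\label{eq:uniform}
|F(g)-F_\Lambda(g)|\le\frac{\alpha}{1-\alpha}\bigl(2F(g)+\eta\bigr)\le\eps .
\end{equation}
Assume this, and let $I_0$ be the entries of $\Lambda$ matched by $g^*$. Then $|I_0|/s\ge F^*-2\eps$. By~\eqref{eq:large}, this is at least $u/4$ and at least $d\eps$.

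Reveal the anchor pairs one at a time. Call pair $0$ \emph{good} if it is in $I_0$. For $j\ge1$, call pair $j$ good if it is among the $\lceil\eps s\rceil$ entries of $I_{j-1}$ with $q$ farthest from $E_{j-1}$, breaking ties by position in the list. In that case let $I_j$ consist of the entries of $I_{j-1}$ with $\dist(q,E_{j-1})\le\delta_j$. Each step removes fewer than $\eps s$ entries, so enough always remain. All anchor pairs are therefore good with probability at least $(u/4)\eps^{d-2}$, and this happens in some run with probability at least $1-e^{-5}$.

Consider such a run. We have $\dist(q_j,E_{i-1})\le\delta_i$ for $i\le j$ because pair $j$ lies in $I_j$, and for $i>j$ because $q_j\in E_{i-1}$. So the anchors are admissible. Every entry of $I_{d-2}$ has $q\in B$, so Lemma~\ref{lem:sweep} applies to $g^*$ with $\omega_{\rm out}\le(d-2)\eps$. Together with~\eqref{eq:uniform}, this gives $F(g_u)\ge F^*-O(\eps)$.
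\end{proof}

When the shapes are much larger than the bandwidth, $\eps W^2$ can exceed the squared distance itself. A more informative scale is then $\kappa(\cP,\cP)+\kappa(\cQ,\cQ)$. The diagonal terms alone show that it is at least $W_\cP^2/n+W_\cQ^2/m\ge2W_\cP W_\cQ/\sqrt{nm}$. Maximizing $F$ to within $\eps/\sqrt{nm}$ thus gives the following.

\begin{corollary}\label{cor:norm}
For fixed $d\ge2$ and $m\le n$, a rigid motion that minimizes $D_K^2$ up to error $\eps(\kappa(\cP,\cP)+\kappa(\cQ,\cQ))$ can be found in randomized time $\Ot((n/\eps)^d)$.
\end{corollary}

\section{Lower Bounds for Alignment}\label{sec:lower}

\paragraph{Background.}
We use SETH~\cite{IP01} in its randomized form: for every $\gamma>0$ there is a $k$ such that no bounded-error algorithm solves $k$-SAT on $v$ variables in time $O(2^{(1-\gamma)v})$. Throughout this section $k$ is fixed and $v$ is large. Formulas are nonempty and have no empty or repeated clauses.

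Encoding assignments by residues goes back to Stockmeyer and Meyer~\cite{SM73}. Indyk, Motwani and Venkatasubramanian~\cite{IMV99} observed that point sets of large diameter can contain many more approximate copies of a pattern than exact ones. Our task is to make each approximate copy represent an assignment, and to test all clauses with almost no additional points.

\subsection{From Formulas to Congruences}

We use $D=1$ integer variable for translations, and $D=d\ge2$ integer variables for rigid motions.

\begin{lemma}\label{lem:crt}
From a $k$-CNF formula on $v$ variables one can compute, in polynomial time, an integer $N=2^{(1+o(1))v/D}$ and a system of constraints $\IP{a_c}{h}\in S_c$ on $h\in\Z^D$, with the following properties.
\begin{enumerate}
\item[(a)] Each $a_c$ has positive integer entries with greatest common divisor $1$. For $D\ge2$ the $a_c$ are distinct. Each $S_c\subseteq\Z$ is a union of residue classes modulo an integer $\ell_c$.
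\item[(b)] The number of constraints, the entries and the moduli are all at most $v^{O(1)}$.
\item[(c)] If the formula is satisfiable, there is a solution in $\{0,\dots,N-1\}^D$. Otherwise there is no solution in $\Z^D$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $t=\lceil2\log_2v\rceil$. Split the variables into $D$ blocks, each made of at most $\lceil v/(Dt)\rceil$ groups of at most $t$ variables. Give each group its own prime in $[2^t,2^{t+1}]$; there are more than $v$ such primes. The primes of a block have product at most $N=2^{(t+1)\lceil v/(Dt)\rceil}$. A vector $h\in\Z^D$ defines an assignment: the group with prime $\lambda$ in block $i$ reads its values from the low bits of $h_i\bmod\lambda$. By the Chinese remainder theorem, every assignment arises from some $h\in\{0,\dots,N-1\}^D$.

For a clause $c$, consider the at most $k$ primes of the groups that it meets. Let $\ell_c$ be their product, and let $a_{c,i}$ be the product of those that do \emph{not} belong to block $i$. If such a prime $\lambda$ belongs to block $i$, then
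\[
\IP{a_c}{h}\equiv a_{c,i}h_i\pmod\lambda\qquad\text{and}\qquad\lambda\nmid a_{c,i}.
\]
So the entries of $a_c$ have no common factor, and $\IP{a_c}{h}\bmod\ell_c$ determines all variables of the clause. Let $S_c$ consist of the residue classes for which the clause is true. For $D\ge2$ the vector $a_c$ determines $\ell_c$, and we merge constraints with equal vectors by intersecting their sets.
\end{proof}

For rigid motions we add $d+1$ vacuous constraints, with $S_c=\Z$ and $\ell_c=1$. Their vectors are the unit vectors $e_1,\dots,e_d$ and $a^*=(X+1,\dots,X+d)$, where $X$ exceeds all entries used so far. They will force the shape into position.

Number the constraints $1,\dots,M$, and write $|a|$ for the sum of the entries of $a$. Let $A=v^{O(1)}$ be an integer that is at least $2$, at least every $|a_c|$, and at least every $\ell_c$. Thus $A,M=N^{o(1)}$. For a constant integer $c_0\ge1$ to be chosen later, put
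\[
\tau=N^{c_0},\qquad\sigma=2\tau A,\qquad H=d\sigma N^2,\qquad L=20\tau H^2 .
\]
Note that $H\ge\tau$ and $H\ge A^2$.

\subsection{From Congruences to Columns}

Each constraint $c$ receives a \emph{column} of points $x(c,y)$, indexed by integers $y$. For rigid motions, let $\one=(1,\dots,1)$ and $w_c=a_c/|a_c|$, and put
\[
x(c,y)=Lw_c+\frac{\sigma y}{|a_c|}\,\one .
\]
The points $Lw_c$ lie in a large simplex, and the columns are perpendicular to it. For translations, put $x(c,y)=(Lc+\sigma y)e_1$.

A point $x(c,y)$ with $|y|\le|a_c|N^2$ is a \emph{source} if $\ell_c$ divides $y$, and a \emph{target} if $y\in S_c$. The set $\cQ$ will consist of sources and $\cP$ of targets. These points have rational coordinates of $O(\log N)$ bits, and each lies within $H$ of its \emph{base} $x(c,0)$. Two of them in the same column are more than $2\tau$ apart. Two in different columns are more than $4H$ apart, because distinct $w_c$ differ by at least $1/A^2$.

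\begin{lemma}[Columns]\label{lem:columns}
In both constructions the following hold.
\begin{enumerate}
\item[(a)] For each $h\in\{0,\dots,N-1\}^D$ there is a motion $g_h$ that takes every source $x(c,y)$ to within $1/\tau$ of $x(c,y+\IP{a_c}{h})$.
\item[(b)] If a motion takes some source of every column to within $\tau$ of some target, then the formula is satisfiable.
\end{enumerate}
\end{lemma}
\begin{proof}
In (b), write $g$ for the motion, and suppose that it takes the source $x(c,y'_c)$ to within $\tau$ of the target $x(f(c),y_c)$.

\textbf{Translations.} Here $a_c=1$, and translating by $\sigma he_1$ proves (a). For (b), let $t_1$ be the first coordinate of the translation. Every $L(f(c)-c)$ is within $3H$ of $t_1$, so $f(c)-c$ is constant. Since $f$ maps $\{1,\dots,M\}$ to itself, the constant is $0$. Then every $\sigma(y_c-y'_c)$ is within $\tau$ of $t_1$, so the integers $y_c-y'_c\in S_c$ all coincide. Their common value solves the system.

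\textbf{Rigid motions, part (a).} The matrix $\Omega=(\sigma/L)(\one h^{\sf T}-h\one^{\sf T})$ is skew-symmetric, and $\|\Omega\|\le2\sigma dN/L\le H/L$. So $e^\Omega$ is a rotation, and $\|e^\Omega-I-\Omega\|\le\|\Omega\|^2/2$. Define
\[
g_h(x)=Le_1+\sigma h_1\one+e^\Omega(x-Le_1).
\]
Write a source as $x=Lw_c+z$ with $\|z\|\le H$. Since $w_c-e_1$ is orthogonal to $\one$, we have $L\Omega(w_c-e_1)=\sigma(\IP{w_c}{h}-h_1)\one$. Hence
\[
g_h(x)=x+\sigma\IP{w_c}{h}\one+\Omega z+(e^\Omega-I-\Omega)(x-Le_1).
\]
The first two terms sum to $x(c,y+\IP{a_c}{h})$. Since $\|x-Le_1\|\le2L$, each of the other two has norm at most $H^2/L=1/(20\tau)$.

\textbf{Rigid motions, part (b).} We first show that every column goes to itself. The triangle inequality gives
\begin{equation}\label{eq:base}
\|g(Lw_c)-Lw_{f(c)}\|\le3H .
\end{equation}
If $c\ne c'$ are two of the unit vector constraints, it follows that
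\[
\|w_{f(c)}-w_{f(c')}\|^2\ge(\sqrt2-6H/L)^2>2-1/A .
\]
Nonnegative vectors satisfy $\|w-w'\|^2\le\|w\|^2+\|w'\|^2$. Every $w_c$ has norm at most $1$, and if $w_c$ is not a unit vector then $\|w_c\|^2\le\max_iw_{c,i}\le1-1/A$. So $f$ permutes the unit vector constraints. Let $\Pi$ be the corresponding permutation matrix.

Since $g$ is affine and $w_c$ is a convex combination of the $e_i$, we get $\|g(Lw_c)-L\Pi w_c\|\le3H$ for every $c$. With~\eqref{eq:base}, this gives $\|\Pi w_c-w_{f(c)}\|\le6H/L<1/A^2$. Both vectors have denominators at most $A$, so they are equal. As the entries of each $a_c$ have no common factor, $\Pi a_c=a_{f(c)}$. But no nontrivial permutation of $a^*$ is among the vectors. So $\Pi=I$, and $f(c)=c$ for all $c$.

Next we show that $g$ nearly preserves the direction of the columns. Let $R$ be its linear part, let $\xi=R^{\sf T}\one$, and let $\bar\xi=\IP{\one}{R\one}/d$ be the mean of the entries of $\xi$. By~\eqref{eq:base},
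\[
L|\xi_i-\xi_j|=|\IP{\one}{g(Le_i)-g(Le_j)}|\le6\sqrt d\,H .
\]
Since $\|\xi\|^2=d$, the entries of $\xi$ have variance $1-\bar\xi^2$. So there is a sign $\chi=\pm1$ with $|\bar\xi-\chi|\le1-\bar\xi^2\le36dH^2/L^2$.

Finally we read off a solution. Consider the affine function $t(w)=(\IP{\one}{g(Lw)}-L)/(\sigma d)$. We have
\[
\IP{\one}{g(x(c,y'_c))-x(c,y_c)}=\sigma d\Bigl(t(w_c)-\frac{y_c-\bar\xi y'_c}{|a_c|}\Bigr),
\]
and the left side is at most $\sqrt d\,\tau$ in absolute value. The integer $z_c=y_c-\chi y'_c$ lies in $S_c$, and
\begin{equation}\label{eq:round}
\Bigl|t(w_c)-\frac{z_c}{|a_c|}\Bigr|\le\frac1{2A\sqrt d}+\frac{36dN^2H^2}{L^2}<\frac1{2A}.
\end{equation}
Let $h_i$ be the value of $z_c$ for the constraint with vector $e_i$. We have $t(w_c)=\sum_iw_{c,i}\,t(e_i)$, so~\eqref{eq:round} for the unit vectors puts $\IP{a_c}{h}/|a_c|$ within $1/(2A)$ of $t(w_c)$. Together with~\eqref{eq:round} for $c$, this gives $|\IP{a_c}{h}-z_c|<1$. Hence $\IP{a_c}{h}=z_c\in S_c$ for every $c$.
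\end{proof}

Each column must test about $N$ values of $\IP{a_c}{h}$. Because $S_c$ is periodic, we can share this work between the two shapes by baby steps and giant steps. We leave small gaps so that no column can be counted twice.

\begin{lemma}[Sparse instances]\label{lem:sparse}
Let $1\le J\le\sqrt N$ be an integer. There are $M+1$ instances, each with a set $\cQ$ of $J$ sources per column and a set $\cP$ of at most $N^{1+o(1)}/J$ targets, such that the following hold.
\begin{enumerate}
\item[(a)] Under any motion, each column of $\cQ$ takes part in at most one pair at distance at most $\tau$.
\item[(b)] If the formula is satisfiable, then in some instance a motion takes one point of each column of $\cQ$ to within $1/\tau$ of the same column of $\cP$.
\end{enumerate}
The instances can be built in time $N^{1+o(1)}/J$.
\end{lemma}
\begin{proof}
Put $G=\lceil2N/J\rceil$, and let $T_c$ be the least multiple of $\ell_c$ that is at least $|a_c|(G+1)$. For $s=0,\dots,M$, instance $s$ is
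\begin{align*}
\cQ&=\{x(c,-jT_c):1\le c\le M,\ 0\le j<J\},\\
\cP&=\{x(c,y):1\le c\le M,\ y\in S_c,\ 0\le y+2As\le|a_c|G\}.
\end{align*}

(a) A column of $\cQ$ has diameter at most $2H$, so its partners all lie in one column of $\cP$. The spacing in any column of $\cQ$ exceeds the length of any column of $\cP$ by at least $\sigma>2\tau$. So only one of its points has a partner. That partner is unique, because targets are more than $2\tau$ apart.

(b) Let $h\in\{0,\dots,N-1\}^D$ solve the system. Divide with remainder to get $\IP{a_c}{h}+2As=jT_c+z$ with $0\le z<T_c$. The left side is less than $2|a_c|N$, so $0\le j<J$. Call $s$ \emph{bad} for $c$ if $z>|a_c|G$. The bad remainders form an interval of fewer than $2A$ integers, and $T_c>2A(M+1)$. So at most one $s$ is bad for each $c$, and some $s$ is bad for none. For this $s$, the point $x(c,\IP{a_c}{h}-jT_c)$ belongs to $\cP$, and $g_h$ takes $x(c,-jT_c)$ to within $1/\tau$ of it.
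\end{proof}

\subsection{Hardness for the Kernel Distance}

The results of this subsection hold for any kernel $K(p,q)=\phi(\|p-q\|)$ with values in $[0,1]$ such that, for some $\theta>0$, we have $\phi(x)\ge1-O(x^\theta)$ near $0$ and $\phi(x)=O(x^{-\theta})$ at infinity. Examples are the Gaussian, Laplace, Cauchy, triangle and Epanechnikov kernels. Choose $c_0\ge3/\theta$. Then a pair within $1/\tau$ has kernel value $1-O(N^{-3})$, and a pair farther apart than $\tau/2$ has value $O(N^{-3})$.

We give both shapes uniform weights of total $1$, and write $\Sigma(g)=\sum_{p,q}K(p,gq)$. Then $D_K^2(\cP,g\cQ)$ is a constant minus $2\Sigma(g)/(|\cP||\cQ|)$.

Our reductions apply the following \emph{test} to the returned motion $\hat g$. Compute each point of $\hat g\cQ$ to within $\tau/8$, and accept if every column has a computed point within $3\tau/4$ of $\cP$. Targets are more than $2\tau$ apart, so a grid of side $\tau$ implements the test in time $\Ot(|\cP|+|\cQ|)$. By Lemma~\ref{lem:columns}(b), it never accepts an unsatisfiable formula. It does accept if every column of $\hat g\cQ$ has a point within $\tau/2$ of $\cP$.

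\begin{theorem}\label{thm:lower}
Assume SETH. Let $D=1$ for translations in $\R^d$ with $d\ge1$, and $D=d$ for rigid motions in $\R^d$ with $d\ge2$. Fix $0<\alpha\le1$ and $\beta,\gamma>0$. No randomized algorithm solves the alignment problem on all inputs with $|\cP|\le n$, $|\cQ|\le n^\alpha$ and $\eps\ge n^{-\beta}$ in time
\[
\Ot\bigl(n^{D\min\{1+\alpha,\,\beta\}-\gamma}\bigr).
\]
\end{theorem}
\begin{proof}
Suppose there is such an algorithm. Run it on each instance of Lemma~\ref{lem:sparse}, with $J=\lfloor N^{\alpha/(1+\alpha)}\rfloor$ and $\eps=1/(2|\cP||\cQ|)$, and apply the test. If the formula is satisfiable, then in some instance $\max_g\Sigma(g)\ge M-o(1)$. With probability $2/3$ the output for this instance has $\Sigma(\hat g)\ge M-1/4-o(1)$. Pairs farther apart than $\tau/2$ contribute $o(1)$ in total, so at least $M$ pairs are within $\tau/2$. By Lemma~\ref{lem:sparse}(a) there is one in each column, and the test accepts.

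Put $\zeta=\min\{1+\alpha,\beta\}$. We have $|\cP|\le N^{1/(1+\alpha)+o(1)}$, $|\cQ|\le N^{\alpha/(1+\alpha)+o(1)}$ and $1/\eps\le N^{1+o(1)}$. So the instances meet the hypotheses for some $n=N^{1/\zeta+o(1)}$. The total time is
\[
N^{D-\gamma/\zeta+o(1)}+N^{1/(1+\alpha)+o(1)}.
\]
Since $N^D=2^{(1+o(1))v}$, this is $O(2^{(1-\gamma')v})$ for some $\gamma'>0$ independent of $k$, contradicting SETH.
\end{proof}

In these instances only a few points of the two shapes ever meet. A denser instance shows that the problem stays hard when the overlap is large, and that the exponent of $n$ in Corollary~\ref{cor:norm} is optimal.

\begin{theorem}\label{thm:norm}
Assume SETH, and fix $d\ge2$ and $\gamma>0$. For sets of at most $n$ points, no randomized algorithm with running time $\Ot(n^{d-\gamma}\eps^{-O(1)})$ minimizes $D_K^2$ over rigid motions up to error $\eps(\kappa(\cP,\cP)+\kappa(\cQ,\cQ))$. The same holds for approximation within a factor $1+\eps$.
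\end{theorem}
\begin{proof}
The second claim follows from the first, because $D_K^2\le\kappa(\cP,\cP)+\kappa(\cQ,\cQ)$. Take
\[
\cQ=\{x(c,j\ell_c):0\le j<N\},\qquad\cP=\{x(c,y):y\in S_c,\ 0\le y<2AN\},
\]
where $c$ ranges over all constraints. Then $|\cQ|=MN$ and $|\cP|\le2AMN$. Points of the same set are more than $2\tau$ apart, so
\[
\kappa(\cP,\cP)+\kappa(\cQ,\cQ)\le2/|\cP|+2/|\cQ|\le6A/|\cP| .
\]
With $\eps=1/(12AM)$, the output therefore maximizes $\Sigma$ up to an error of $3A\eps|\cQ|=N/4$.

If $h\in\{0,\dots,N-1\}^d$ solves the system, then $g_h$ takes all of $\cQ$ to within $1/\tau$ of $\cP$. Hence $\Sigma(\hat g)\ge MN-N/4-o(1)$, and more than $(M-1)N$ pairs are within $\tau/2$. Each source is in at most one such pair, so every column has one, and the test accepts. The total time is $N^{\max\{d-\gamma,1\}+o(1)}$, contradicting SETH.
\end{proof}

\subsection{Hardness for Point Pattern Matching}

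Nothing in Lemmas~\ref{lem:columns} and~\ref{lem:sparse} refers to a kernel, so they apply to other ways of comparing shapes. The \emph{directed Hausdorff distance} is $\max_{q\in\cQ}\dist(gq,\cP)$. The \emph{ICP objective}~\cite{BM92} is $\sum_{q\in\cQ}\dist(gq,\cP)^2$. The \emph{partial earthmover distance}, for unit weights, is the least total length of a matching of $g\cQ$ into $\cP$.

The \emph{largest common point set} with tolerance $\delta$ is the largest family of disjoint pairs that one rigid motion brings within distance $\delta$. A \emph{$\lambda$-distance approximation} must bring at least as many disjoint pairs within distance $\lambda\delta$.

\begin{theorem}\label{thm:pattern}
Assume SETH, and fix $d\ge2$, $0<\alpha\le1$ and $C,\gamma>0$. The following hold for randomized algorithms, on rational inputs of $O(\log n)$ bits with $|\cP|\le n$ and $|\cQ|\le m$.
\begin{enumerate}
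\item[(a)] The minimum over rigid motions of the directed Hausdorff distance cannot be approximated within a factor $n^C$ in time $n^{d-\gamma}m^{O(1)}$. The same holds for the ICP objective and for the partial earthmover distance.
\item[(b)] For $m=n^\alpha$, there is no $n^C$-distance approximation for the largest common point set with running time $O((nm)^{d-\gamma})$.
\end{enumerate}
\end{theorem}
\begin{proof}
Choose $c_0\ge C+1$ and use Lemma~\ref{lem:sparse}.

(a) Take $J=1$, so that $m=M=N^{o(1)}$ and $n=N^{1+o(1)}$. If the formula is satisfiable, then in some instance all three minima are at most $M/\tau<1$. If it is not, Lemma~\ref{lem:columns}(b) shows that in every instance all three are at least $\tau>n^{C}$. An approximation would thus decide satisfiability in time $N^{\max\{d-\gamma,1\}+o(1)}$.

(b) Take $J=\lfloor N^{\alpha/(1+\alpha)}\rfloor$ and $\delta=1/\tau$. We can choose $n$ so that $nm=N^{1+o(1)}$. If the formula is satisfiable, some instance admits $M$ disjoint pairs within $\delta$. If it is not, Lemmas~\ref{lem:sparse}(a) and~\ref{lem:columns}(b) show that no instance admits $M$ pairs within $\tau\ge n^C\delta$. Again an approximation would decide satisfiability in time $N^{\max\{d-\gamma,1\}+o(1)}$.
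\end{proof}

With tolerance zero, the largest common point set of two planar sets of $n$ points can be found in time $\Ot(n^{3.2})$~\cite{ATT98}. By part (b), an inverse polynomial tolerance raises the exponent to at least $4$ under SETH.

\end{document}
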